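# Stability Threshold for Attractive Bose-Einstein Condensates in a Periodic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive quasi-one-dimensional condensate in a lattice obeys the focusing cubic nonlinear Schrödinger equation with a periodic potential. For the potential $-V_0\,\mathrm{sn}^2(x,k)$, six families of exact trivial-phase solutions are known. Their spectral stability against all bounded perturbations is classified for every elliptic modulus and every amplitude. The cn solution is stable if and only if $-k^2<V_0\le V_*(k)$. The threshold has a variational characterization and satisfies $-2k^2/3<V_*<0$, and the constant $2/3$ is optimal. One other family is always stable, and the remaining four are always unstable. Contrary to an earlier numerical conclusion, stability survives a small phase ramp. The criteria used apply to any even lattice potential.

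## I. Introduction

Tight transverse confinement removes collapse from the mean-field description of an attractive Bose-Einstein condensate (BEC), but a uniform condensate remains modulationally unstable. A standing light wave can suppress this instability. The quasi-one-dimensional model is

$$i\psi_t=-\tfrac12\psi_{xx}-|\psi|^2\psi+V(x)\psi, \tag{1}$$

and it has exact solutions for the potential

$$V(x)=-V_0\,\mathrm{sn}^2(x,k),\qquad 0<k<1 . \tag{2}$$

This potential is nearly sinusoidal unless $k$ is close to one. We write $k'=\sqrt{1-k^2}$ and denote the complete elliptic integrals by $K$ and $E$.

Bronski *et al.* [1] constructed two classes of stationary solutions, Types A and B, which contain six trivial-phase families. They proved that the two nodeless families are unstable. From simulations they concluded that solutions with nodes are stable when their density lies in the troughs of the potential. They also concluded that every nontrivial-phase solution is unstable, so that any phase ramp destroys stability.

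Bronski and Rapti [2] later proved that the sn solution is unstable at small amplitude. Their computations at $k^2=1/2$ showed that the cn solution can be unstable for $V_0<0$. For long periods, Oh, Sandstede and Yew [3] found instability when $V_0>0$, and no unstable spectrum near the origin for small negative $V_0$. At $V_0=0$ the cn solution is unstable [4,5]. In a sinusoidal lattice, numerical work indicates that an attractive BEC can be stable at large quasimomentum [6]. Eigenvalue counts [7] leave room for an unstable quartet at each Floquet exponent.

To our knowledge, none of the six families has been proved stable against all bounded perturbations at finite amplitude. Nor was it known whether the stable values of $V_0$ form an interval. We prove the following for every $0<k<1$.

1. The Type A cn solution is stable if and only if $-k^2<V_0\le V_*(k)$, with $V_*$ given by Eq. (18). Moreover,
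$$-\tfrac23k^2<V_*<0,\qquad V_*=-\tfrac23k^2+O(k^3)\ \ (k\to0),\qquad V_*=O(k'^2)\ \ (k\to1). \tag{3}$$
2. The Type B dn solution is stable. The other four trivial-phase families are unstable for all parameter values.
3. Nontrivial-phase solutions are stable if they are close enough to a cn solution with $V_0<V_*$, or to the Type B dn solution.

Our sufficient condition for stability is a definiteness argument from Krein signature theory [7,8]. Hu and Shen [9] recently used an operator pencil of the same type to locate the first instability of a parametrically driven soliton. A first instability need not be final, since eigenvalues of opposite signature may pass through each other. Two new ingredients are therefore needed. One is a proof that the first collision in the Brillouin zone always produces growth. The other is a rearrangement inequality that controls all Floquet exponents at once.

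Section II recalls the exact solutions. Section III derives three stability criteria and applies them to the trivial-phase families. Nontrivial phase is treated in Sec. IV, and Sec. V summarizes the results.

## II. Stationary Solutions

The solutions of Ref. [1] have the form $\psi=r(x)e^{i\theta(x)-i\omega t}$ with $\theta'=c/r^2$. The phase is called trivial if $c=0$.

### Type A

Let $g=V_0+k^2$. Then

$$r^2=B-g\,\mathrm{sn}^2,\qquad c^2=B\Big(\frac Bg-1\Big)(g-Bk^2),\qquad \omega=\frac12\Big(1+k^2-\frac{k^2B}{g}\Big)-B, \tag{4}$$

where $g\le B\le g/k^2$ if $g>0$, and $B\ge0$ if $g<0$. The endpoints give three trivial-phase families:

$$r=\frac{\sqrt g}{k}\,\mathrm{dn},\qquad r=\sqrt{-g}\,\mathrm{sn},\qquad r=\sqrt g\,\mathrm{cn}.$$

### Type B

These solutions require $V_0=-3k^2/8$. The branch linear in sn contains the trivial-phase solutions $r^2=\frac14(1+k\,\mathrm{sn})$ and $r^2=\frac{k^2}{4}(1+\mathrm{sn})$. The branch linear in dn is

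$$r^2=a_2(\mathrm{dn}-4a_2),\qquad c^2=\frac{a_2^2}{4}(1-16a_2^2)(k'^2-16a_2^2),\qquad \omega=\frac{1+k^2}{8}+6a_2^2, \tag{5}$$

with $0<a_2\le k'/4$. Its trivial-phase member, $a_2=k'/4$, is the Type B dn solution. Wherever $r^2$ vanishes, $r$ is the smooth square root, which changes sign.

Four of the six families have nodes. Let $T=2h$ be the period of the density. It is $4K$ for $r^2=\frac{k^2}{4}(1+\mathrm{sn})$ and $2K$ in the other three cases. After the origin is moved to a maximum of the density, all four satisfy

$$\begin{gathered}V \text{ is even and } T\text{-periodic},\qquad r \text{ is even},\qquad r(x+T)=-r(x),\\ r \text{ is strictly decreasing on }[0,h].\end{gathered} \tag{6}$$

The criteria below use only these properties and the smoothness of $V$.

## III. Stability

Linearizing Eq. (1) about a trivial-phase solution, with perturbations proportional to $e^{\lambda t}$, gives

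$$L_-L_+u=zu,\qquad z=-\lambda^2, \tag{7}$$

where

$$L_-=-\tfrac12\partial_x^2+W,\qquad W=V-r^2-\omega,\qquad L_+=L_--2r^2 .$$

We call a solution *stable* if no spatially bounded mode has $\mathrm{Re}\,\lambda\neq0$. Nodeless periodic solutions are unstable [1], so we assume (6) from now on.

Let $X_\nu$ be the space of locally $H^1$ functions with $u(x+T)=e^{i\nu}u(x)$. Inner products are taken over $[-h,h]$, and $L[u]=\langle u|L|u\rangle$ denotes a quadratic form. By Floquet theory and complex conjugation, it is enough to consider $X_\nu$ with $0\le\nu\le\pi$. An unstable eigenvalue at $\nu=\pi$ persists for nearby $\nu$. Stability therefore means that every eigenvalue $z$ lies in $[0,\infty)$ for $0\le\nu<\pi$.

Let $\epsilon_n(\nu)$ and $e_n$ be the eigenvalues and normalized eigenfunctions of $L_-$ on $X_\nu$. On $[0,\pi]$, $\epsilon_1$ is strictly increasing and $\epsilon_2$ is strictly decreasing [10]. Since $L_-r=0$ and $r$ has one zero per period, either $\epsilon_1(\pi)$ or $\epsilon_2(\pi)$ vanishes. Hence

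$$\epsilon_1(\nu)<0<\epsilon_2(\nu),\qquad 0\le\nu<\pi .$$

Define

$$\mathcal C_\nu=\{u\in X_\nu:\ L_-^{-1}[u]=0\}\quad(\nu<\pi),\qquad \mathcal C_\pi=\{u\in X_\pi:\ \langle r|u\rangle=0\},$$

$$m(\nu)=\min\{L_+[u]:\ u\in\mathcal C_\nu,\ \|u\|=1\}. \tag{8}$$

Finally, let $\mu_e$ be the lowest eigenvalue of $L_+$ on even functions in $X_\pi$, and let $\mu_o$ be the lowest eigenvalue of $L_-$ on odd functions in $X_\pi$. The three criteria are as follows.

- **Criterion 1.** If $L_+$ has two negative eigenvalues on $X_\pi$, the solution is unstable.
- **Criterion 2.** If $m(\nu)\ge0$ for all $0\le\nu<\pi$, the solution is stable. If $m(\pi)>0$, this condition is also necessary, and its failure produces a complex quartet of eigenvalues $\lambda$.
- **Criterion 3.** For all $0\le\nu\le\pi$, $m(\nu)\ge\mu_e+\mu_o$.

### A. Derivation of the criteria

For $\nu<\pi$, Eq. (7) reads $P_zu=0$, where

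$$P_z=L_+-zL_-^{-1}.$$

#### 1. Criterion 1

This is the index argument of Jones and Grillakis [11]. For $\nu$ near $\pi$, $P_0=L_+$ has two negative eigenvalues. For $z<0$ and normalized $u\perp e_1$,

$$P_z[u]\ge2\sqrt{|z|}-2\max r^2,$$

which is positive for large $|z|$. The second eigenvalue of $P_z$ therefore vanishes at some $z<0$, and this gives a real $\lambda>0$.

#### 2. Criterion 2

**A minimax formula:** For real $\sigma$, let $\Lambda(\sigma,\nu)$ be the lowest eigenvalue of $P_\sigma$. Testing with $e_1$ and $e_2$ shows that $\Lambda\to-\infty$ as $\sigma\to\pm\infty$, locally uniformly in $\nu$. We claim that

$$m(\nu)=\max_\sigma\Lambda(\sigma,\nu). \tag{9}$$

Since $P_\sigma[u]=L_+[u]$ on $\mathcal C_\nu$, we have $m\ge\Lambda$. At a maximizing $\sigma$, the form $L_-^{-1}$ cannot be definite on the lowest eigenspace, for otherwise a small change of $\sigma$ would raise $\Lambda$. That eigenspace therefore contains a nonzero element of $\mathcal C_\nu$. This proves Eq. (9), and shows that $m$ is continuous on $[0,\pi)$.

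Call $u$ *symmetric* if $u(-x)=\overline{u(x)}$. The map $u(x)\mapsto\overline{u(-x)}$ preserves $X_\nu$ and commutes with $L_\pm$. The lowest eigenspace thus has a symmetric basis, in which $L_-^{-1}$ is a real matrix. Hence Eq. (8) has a smooth symmetric minimizer. This also holds at $\nu=\pi$, where $\mathcal C_\pi$ is a subspace invariant under the same map.

**Sufficiency:** Suppose $m(\nu)\ge0$, and choose $\sigma$ with $P_\sigma\ge0$. The inequality $P_\sigma[e_1]\ge0$ gives

$$\sigma>\epsilon_1(\nu)^2>0 . \tag{10}$$

Let $P_zu=0$ with $u\neq0$ and $z\notin[0,\infty)$. Then $P_\sigma u=(z-\sigma)L_-^{-1}u\ne0$, so

$$0<P_\sigma[u]=(z-\sigma)L_-^{-1}[u].$$

It follows that $z$ is real, hence negative. Thus $L_-^{-1}[u]<0$ and $L_+[u]=zL_-^{-1}[u]>0$.

Write $e_1=\alpha u+w$ with $\langle w|L_-^{-1}|u\rangle=0$. Then $\langle w|L_+|u\rangle=0$ as well. Also $L_-^{-1}[w]\ge0$, because $L_-^{-1}$ has only one negative direction. Therefore

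$$L_+[e_1]\ge L_+[w]\ge\sigma L_-^{-1}[w]\ge0,$$

which contradicts $L_+[e_1]<\epsilon_1<0$.

**Simplicity of the kernel:** Necessity rests on the following fact.

*If $0<\nu<\pi$ and $P_\sigma\ge0$ on $X_\nu$, then $\dim\ker P_\sigma\le1$.*

Set $\Omega=\sqrt\sigma>0$ and

$$\mathcal M_\Omega=\begin{pmatrix}L_+&-\Omega\\-\Omega&L_-\end{pmatrix},\qquad \mathcal M_\Omega[(u,v)]=P_\sigma[u]+L_-[v-\Omega L_-^{-1}u]. \tag{11}$$

By this identity, $\mathcal M_\Omega$ has exactly one negative direction, and its kernel is isomorphic to that of $P_\sigma$. The equation $\mathcal M_\Omega Y=0$ reads $Y''=QY$, with

$$Q=2(W-r^2)I-2\begin{pmatrix}r^2&\Omega\\ \Omega&-r^2\end{pmatrix}.$$

Let $C(x)$ and $S(x)$ be its even and odd matrix solutions, normalized by $C(0)=S'(0)=I$. They satisfy the Wronskian identities

$$S'^{\,t}C-S^tC'=I,\qquad S'^{\,t}S=S^tS'. \tag{12}$$

A solution $Y=C\xi+S\zeta$ obeys the Bloch conditions exactly when

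$$S\zeta=i\tau C\xi,\qquad C'\xi=i\tau S'\zeta\qquad\text{at }x=h,\qquad \tau=\tan(\nu/2). \tag{13}$$

Suppose that the kernel has dimension at least two. By Eq. (13), $\xi=0$ if and only if $\zeta=0$, so each of $\xi$ and $\zeta$ ranges over all of $\mathbb C^2$. If $S(h)\zeta=0$, then $C(h)\xi=0$, and Eqs. (12) and (13) give $\xi=-i\tau S'^{\,t}S\zeta=0$. Hence $S(h)$ is invertible, and so is $C(h)$. Equation (13) now becomes

$$C'C^{-1}+\tau^2S'S^{-1}=0\qquad\text{at }x=h. \tag{14}$$

The adjugate is linear on $2\times2$ matrices. For $Z=C$ or $Z=S$, it follows that

$$(Z'\,\mathrm{adj}\,Z)'=Q\det Z+I\det Z',$$

and $Z'\,\mathrm{adj}\,Z$ vanishes at $x=0$. Integrating and taking the traceless part of Eq. (14), we find

$$\int_0^hG\,dx=\int_0^hr^2G\,dx=0,\qquad G(x)=\frac{\det C(x)}{\det C(h)}+\tau^2\frac{\det S(x)}{\det S(h)} . \tag{15}$$

We show that $G$ changes sign at most once, which is incompatible with Eq. (15).

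First, $S(x)$ is invertible on $(0,h)$. Otherwise, by strict domain monotonicity, $\mathcal M_\Omega$ would have a negative Dirichlet eigenvalue on $(0,h)$. The eigenfunction and its mirror image would then give two negative directions.

The matrix $D=S^{-1}C$ satisfies $D=x^{-1}I+O(x)$ near zero, and $D'=-S^{-1}(S^{-1})^t$ by Eq. (12). So $D$ is symmetric, and its eigenvalues $d_1\le d_2$ decrease strictly from $+\infty$.

For each vector $\xi$, the function $[C(|x|)-S(|x|)D(h)]\xi$ vanishes at $\pm h$. Its $\mathcal M_\Omega$-form equals $\xi^*D(h)\xi$. Since there is only one negative direction, the invertible matrix $D(h)$ is not negative definite. Thus $d_2>0$ on $(0,h]$. Now

$$G(x)=\frac{\det S(x)}{\det S(h)}\left(\frac{d_1(x)d_2(x)}{d_1(h)d_2(h)}+\tau^2\right).$$

If $d_1(h)>0$, then $G>0$, contrary to Eq. (15). If $d_1(h)<0$, the product $d_1d_2$ decreases strictly from $+\infty$ to zero and stays negative afterwards. Then $G<0$ on some interval $(0,x_0)$ and $G>0$ on $(x_0,h]$. Because $r^2$ is strictly decreasing,

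$$\int_0^h\big(r^2(x)-r^2(x_0)\big)G\,dx<0,$$

which again contradicts Eq. (15). The kernel is therefore at most one-dimensional.

**Necessity:** Assume $m(\pi)>0$. Since $L_-\ge L_+$, this implies $\epsilon_1(\pi)=0<\epsilon_2(\pi)$. A normalized $u\in\mathcal C_\nu$ satisfies

$$|\langle e_1|u\rangle|^2\le|\epsilon_1(\nu)|/\epsilon_2(\pi)\to0\qquad\text{as }\nu\to\pi.$$

If $m(\nu_j)\le0$ along a sequence $\nu_j\to\pi$, the minimizers are bounded in $H^1(-h,h)$. A subsequence converges weakly in $H^1$, and uniformly, to a normalized $u\in\mathcal C_\pi$ with $L_+[u]\le0$. This is impossible, so $m>0$ near $\pi$.

Suppose now that $m(\nu_1)<0$. Let $\nu_0\in(0,\pi)$ be the first zero of $m$ above $\nu_1$, and let $\sigma_0$ be a maximizer in Eq. (9) at $\nu_0$. The eigenvalue $\Lambda(\sigma_0,\nu_0)=0$ is simple, so it continues analytically to complex $\sigma$ near $\sigma_0$, for $\nu$ near $\nu_0$. At $\nu_0$ this continuation is not identically zero, since the sufficiency argument excludes nonreal eigenvalues $z$ there.

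By Hurwitz's theorem, $\Lambda(\cdot,\nu)$ has a zero $z$ near $\sigma_0$ when $\nu$ is slightly below $\nu_0$. For these $\nu$ and all real $\sigma$, we have $\Lambda\le m(\nu)<0$. Hence $z$ is not real, and the solution is unstable.

#### 3. Criterion 3

Let $u$ be a symmetric minimizer in Eq. (8). Let $v$ be $L_-^{-1}u$ if $\nu<\pi$, and $r$ if $\nu=\pi$, normalized in either case. Then $v$ is symmetric, $\langle u|v\rangle=0$ and $L_-[v]=0$. It is therefore enough to prove

$$L_+[u]+L_-[v]\ge\mu_e+\mu_o \tag{16}$$

for every smooth, symmetric, orthonormal pair $Y=(u,v)$ in $X_\nu$. We do this by flattening $Y$ into a real pair of lower energy. The length estimate below is in the spirit of the hemisphere lemma behind Fenchel's theorem [12].

We may assume that $R=|Y|$ never vanishes. Indeed, add $e^{i\nu x/T}\xi$ to $Y$, where $\xi\in\mathbb R^2$ is small and does not lie on the curve $-\mathrm{Re}(e^{-i\nu x/T}Y(x))$. Then restore orthonormality with a real matrix near the identity.

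By symmetry we work on $[0,h]$, where $Y(0)\in\mathbb R^2$ and $Y(h)\in e^{i\nu/2}\mathbb R^2$. Let $s(x)$ be the arclength of $Y/R$ on the unit sphere of $\mathbb C^2$, measured from $x=0$. Then $|Y'|^2=R'^2+R^2s'^2$.

For a real unit vector $\xi$, put $\gamma_\xi=\arccos(|\xi\cdot Y|/R)$. This is the spherical distance from $Y/R$ to the circle $\{e^{i\alpha}\xi\}$. This fact and orthonormality give

$$|\gamma_\xi(x)-\gamma_\xi(y)|\le|s(x)-s(y)|,\qquad \int_0^hR^2\cos^2\gamma_\xi\,dx=\tfrac12 . \tag{17}$$

Define

$$\gamma^p=\min\{\max(s-p,0),\pi/2\},\qquad J(p)=\int_0^hR^2\cos^2\gamma^p\,dx .$$

Taking $\xi$ parallel to $Y(0)$ gives $\gamma_\xi\le\gamma^0$, so $J(0)\le\frac12$. Taking $\xi$ orthogonal to $Y(h)$ gives $\gamma_\xi\ge\gamma^{p_1}$ with $p_1=s(h)-\pi/2$, so $J(p_1)\ge\frac12$. If $p_1$ were negative, we would have $\gamma^{p_1}>\gamma^0$ everywhere, and hence $J(p_1)<J(0)$. Thus $p_1\ge0$, and $J(p)=\frac12$ for some $p\in[0,p_1]$.

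With $\gamma=\gamma^p$, set $\tilde u=R\cos\gamma$ and $\tilde v=R\sin\gamma$. Then $\tilde u(h)=\tilde v(0)=0$, and both functions have squared norm $\frac12$ on $[0,h]$. Moreover,

$$\tilde u^2+\tilde v^2=|Y|^2,\qquad \tilde u'^2+\tilde v'^2\le|Y'|^2 .$$

It remains to compare $\tilde u^2$ with $|u|^2=R^2\cos^2\gamma_1$, where $\gamma_1$ is $\gamma_\xi$ for $\xi=(1,0)$. Suppose that $x<y$, $\gamma(x)>\gamma_1(x)$ and $\gamma(y)<\gamma_1(y)$. Then $0<\gamma(x)\le\gamma(y)<\pi/2$, so

$$s(y)-s(x)=\gamma(y)-\gamma(x)<\gamma_1(y)-\gamma_1(x),$$

contrary to Eq. (17). Hence $\tilde u^2-|u|^2$ is nonnegative up to some point and nonpositive after it. Its integral vanishes and $r^2$ is decreasing, so $\int_0^hr^2\tilde u^2\,dx\ge\int_0^hr^2|u|^2\,dx$. Consequently,

$$L_+[u]+L_-[v]\ge2\int_0^h\Big(\tfrac12\tilde u'^2+(W-2r^2)\tilde u^2+\tfrac12\tilde v'^2+W\tilde v^2\Big)dx\ge\mu_e+\mu_o .$$

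This proves Eq. (16).

### B. Trivial phase: Type A

#### 1. sn$(x,k)$

Here $L_-=-\frac12\partial_x^2+k^2\mathrm{sn}^2-\frac12(1+k^2)$, which is nonpositive on the span of cn and sn. Thus $L_+$ is negative definite on this span. By Criterion 1, the solution is unstable for every $V_0<-k^2$.

#### 2. cn$(x,k)$

For $r=\sqrt g\,\mathrm{cn}$, the operator

$$L_-=-\tfrac12\partial_x^2+k^2\mathrm{sn}^2-\tfrac12$$

does not depend on $g$. It has eigenfunctions dn, cn and sn, with eigenvalues $-k'^2/2$, $0$ and $k^2/2$. In particular, $\mu_o=k^2/2$, and the sets $\mathcal C_\nu$ are independent of $g$. Since $L_+=L_--2g\,\mathrm{cn}^2$, we have $m(\nu)\ge0$ for all $\nu<\pi$ exactly when $V_0\le V_*(k)$, where

$$V_*(k)=-k^2+\inf_{0\le\nu<\pi}\ \inf_{0\ne u\in\mathcal C_\nu}\frac{L_-[u]}{2\|\mathrm{cn}\,u\|^2}. \tag{18}$$

With $a=g/k^2$, write

$$L_+=(1-a)L_-+aL_0,\qquad L_0=L_--2k^2\mathrm{cn}^2 .$$

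The operator $L_0$ is $L_+$ at $V_0=0$. Its first two antiperiodic eigenfunctions are $\mathrm{cn}\,\mathrm{dn}$ and $\mathrm{sn}\,\mathrm{dn}$, with eigenvalues $-3k^2/2$ and $0$.

**The case $V_0\ge0$:** For $V_0>0$, the form $L_+$ is negative on the even function cn and on the odd function $\mathrm{sn}\,\mathrm{dn}$. Criterion 1 gives instability. For $V_0=0$ we use Theorem 1.3 of Ref. [5]: every cnoidal wave of the focusing cubic equation is spectrally unstable to perturbations whose period is a sufficiently large multiple of its own. By the sufficient part of Criterion 2, this implies $V_*<0$.

**The case $-k^2<V_0<0$:** We verify that $m(\pi)>0$ by the Vakhitov-Kolokolov argument [13]. Let $\varphi$ be a family of real stationary solutions with $V=0$ and fixed period. Put $N=\|\varphi\|^2$ and $L=-\frac12\partial_x^2-3\varphi^2-\omega$. Then $L\,\partial_\omega\varphi=\varphi$ and $L[\partial_\omega\varphi]=\frac12\,dN/d\omega$.

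Suppose that $L$ has exactly one negative eigenvalue and that $dN/d\omega<0$. Then $L$ is nonnegative on the $L$-orthogonal complement of $\partial_\omega\varphi$, which gives

$$L[u]\ge\frac{2|\langle\varphi|u\rangle|^2}{dN/d\omega}. \tag{19}$$

Take $\varphi=\eta\kappa\,\mathrm{cn}(\eta x,\kappa)$, with $\eta=K(\kappa)/K(k)$ and $\omega=\eta^2(\frac12-\kappa^2)$. The norm $N=2\eta\,[E(\kappa)-(1-\kappa^2)K(\kappa)]$ has positive derivative in $\kappa$. At $\kappa=k$ we have $L=L_0$ and

$$\frac{d\omega}{d\kappa}=-\frac{k^2E+k'^2(K-E)}{kk'^2K}<0 .$$

Thus $L_0\ge0$ on $\mathcal C_\pi$, and $m(\pi)\ge(1-a)k^2/2>0$. Criterion 2 now shows that *the cn solution is stable if and only if $-k^2<V_0\le V_*(k)$.* For $V_*<V_0<0$, it has an oscillatory instability.

**A bound for all $k$:** For $0<a<1$, the function $w=\mathrm{cn}\,\mathrm{dn}^a$ is even, antiperiodic and positive on $(-K,K)$. Direct differentiation gives

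$$L_+w=\left[-\frac32g+\frac{a(1-a)}2\Big(\frac{\mathrm{dn}'}{\mathrm{dn}}\Big)^2\right]w .$$

Pairing this identity with the positive even ground state yields $\mu_e>-3g/2$. At $g=k^2/3$, therefore, $\delta=\mu_e+\mu_o>0$. By Criterion 3, the quotient in Eq. (18) is at least $k^2/3+\delta/2$. Hence $V_*>-2k^2/3$.

**The trigonometric limit:** To show that $2/3$ is optimal, let $k\to0$ and put $q=k^{3/2}$. For real antiperiodic functions $f_1$ and $f_2$,

$$L_-[e^{iqx}(f_1+if_2)]=L_-[f_1]+L_-[f_2]+\frac{q^2}2\big(\|f_1\|^2+\|f_2\|^2\big)+q\int_{-K}^K(f_1f_2'-f_2f_1')\,dx. \tag{20}$$

For $v=e^{iqx}(b\,\mathrm{cn}+i\,\mathrm{sn})$ with $b$ real, this becomes

$$L_-[v]=\frac{k^2+q^2}{2}\|\mathrm{sn}\|^2+\pi qb+\frac{q^2b^2}2\|\mathrm{cn}\|^2 .$$

Both squared norms equal $\pi/2+O(k^2)$, so $L_-[v]$ vanishes at some $b=-\frac14k^{1/2}+O(k^{3/2})$. For this $b$, the complex conjugate of $u=q^{-1}L_-v$ lies in $\mathcal C_{\pi-2Kq}$. Explicitly, $u=e^{iqx}(f_1+if_2)$ with

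$$f_1=\Big(\mathrm{dn}+\frac{qb}2\Big)\mathrm{cn}=\mathrm{cn}+O(k^2),\qquad f_2=\Big(\frac{k^2+q^2}{2q}+b\,\mathrm{dn}\Big)\mathrm{sn}=\frac{k^{1/2}}4\,\mathrm{sn}+O(k^{3/2}),$$

where the errors are measured in $C^2$.

Since $L_-\mathrm{cn}=0$ and $L_-\mathrm{sn}=\frac12k^2\mathrm{sn}$, all terms of Eq. (20) except the last are $O(k^3)$. Thus

$$L_-[u]=\frac{\pi k^2}4+O(k^3),\qquad 2\|\mathrm{cn}\,u\|^2=\frac{3\pi}4+O(k).$$

Equation (18) gives $V_*\le-2k^2/3+O(k^3)$, which matches the lower bound.

**The solitary wave limit:** Let $k^2>1/2$, and take a nonzero $u\in\mathcal C_\nu$ with $\nu<\pi$. Let $L_N$ be $L_-$ on $[-K,K]$ with Neumann conditions. Its two lowest eigenfunctions are dn and sn, so its form is nondegenerate and has one negative direction.

Put $v=L_-^{-1}u$ and $w=L_N^{-1}u$. Then $L_N[v]=0$ and $\langle w|L_N|v\rangle=\langle u|v\rangle=0$. If $L_N[w]$ were negative, the form would be positive definite on the $L_N$-orthogonal complement of $w$, which contains $v$. Hence $L_N^{-1}[u]=L_N[w]\ge0$.

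Write $u=u_0+u_1$, where $u_0$ is the component along dn. The last inequality gives $\|u_1\|^2\ge(k^2/k'^2)\|u_0\|^2$, and so

$$L_-[u]\ge\frac{k^2}2\|u_1\|^2-\frac{k'^2}2\|u_0\|^2\ge\frac{2k^2-1}{2k'^2}\|u_0\|^2 . \tag{21}$$

On the cell, the odd part of $u$ satisfies antiperiodic boundary conditions, so $L_0$ is nonnegative on it. The even part satisfies periodic boundary conditions. For it we use that $L_0-\frac32k'^2$ is the operator $L$ of the family $\varphi=\eta\,\mathrm{dn}(\eta x,\kappa)$ at $\kappa=k$.

The two lowest even periodic eigenfunctions of this operator are linear in $\mathrm{sn}^2$. Their eigenvalues, $k^2/2-1\mp\sqrt{1-k^2+k^4}$, have opposite signs. For this family $\omega=\eta^2(\kappa^2/2-1)$ and $N=2\eta E(\kappa)$, so

$$\frac{dN}{d\omega}=-\frac{4E}{\Gamma},\qquad \Gamma=\frac{2E\,[(2-k^2)E-2k'^2K]}{E^2-k'^2K^2}.$$

Here $\Gamma>0$ because $E>k'K$. Since $\|\mathrm{dn}\|^2=2E$, Eq. (19) yields $L_0[u]\ge-\Gamma\|u_0\|^2$.

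Together with Eq. (21), this shows that $L_+[u]\ge0$ whenever $(1-a)(2k^2-1)\ge2a\Gamma k'^2$. Therefore

$$V_*(k)\ge-\frac{2\Gamma k^2k'^2}{2k^2-1+2\Gamma k'^2},\qquad k^2>\tfrac12 . \tag{22}$$

As $k\to1$, $\Gamma\to2$ and the right side is asymptotic to $-4k'^2$. This completes the proof of Eq. (3).

### C. Trivial phase: Type B

#### 1. sn$(x,k)$

Consider $r^2=\frac{k^2}4(1+\mathrm{sn})$, for which $T=4K$. Relative to a maximum of the density, $r$ is even and $r'$ is odd. Both are antiperiodic, and $L_+[r]=-2\int r^4dx<0$.

Differentiating $L_-r=0$ gives $L_+r'=-V'r$. Hence

$$L_+[r']=-\frac12\int_{-h}^hV'\,(r^2)'\,dx=0,$$

because a shift by $2K$ preserves $V'$ and reverses the sign of $(r^2)'$. Since $L_+r'\ne0$, the operator $L_+$ cannot be nonnegative on odd functions. It thus has one even and one odd negative direction. By Criterion 1, the solution is unstable for every $k$.

#### 2. dn$(x,k)$

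For $r^2=\frac{k'}4(\mathrm{dn}-k')$,

$$L_-=-\tfrac12\partial_x^2+\tfrac18-\tfrac38\,\mathrm{dn}^2-\tfrac{k'}4\,\mathrm{dn}.$$

The function $w=\sqrt{1-\mathrm{dn}}$ is positive on $(0,K]$ and satisfies $w(0)=w'(K)=0$. Using $\mathrm{dn}'^2=(1-\mathrm{dn}^2)(\mathrm{dn}^2-k'^2)$, we find

$$L_-w=\Big(\frac{k^2}8+\frac{1-k'}4\,\mathrm{dn}\Big)w .$$

Pairing with the odd ground state and using $\mathrm{dn}\ge k'$ gives $\mu_o\ge k^2/8+k'(1-k')/4$.

Since $r$ is the even antiperiodic ground state of $L_-$, we also have $\mu_e\ge-2r^2(0)=-k'(1-k')/2$. By Criterion 3,

$$m(\nu)\ge\frac{(1-k')^2}{8}>0,\qquad 0\le\nu\le\pi . \tag{23}$$

By Criterion 2, *the Type B dn solution is stable for every $0<k<1$.*

## IV. Nontrivial-Phase Solutions

Let $r$ satisfy (6), and suppose that $m(\nu)>0$ for all $0\le\nu\le\pi$. We prove the following.

*Every stationary solution $\varphi(x)e^{-i\omega t}$ with $\varphi(x+T)=e^{i\theta_0}\varphi(x)$ is stable, provided its profile on $[0,T]$ and its frequency are close enough to those of $r$.*

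Closeness of the profiles is meant in the uniform norm. It forces $\theta_0$ to be close to $\pi$.

Put $H=-\frac12\partial_x^2+V-|\varphi|^2-\omega$. Perturbations $f_1e^{-i\Omega t}+\bar f_2e^{i\bar\Omega t}$ of $\varphi$ satisfy $\mathcal Hf=\Omega\sigma_3f$. Here $\sigma_3=\mathrm{diag}(1,-1)$ and

$$\mathcal H[f]=H[f_1]+H[f_2]-\|\bar\varphi f_1+\varphi f_2\|^2,\qquad f\in X_{q+\theta_0}\oplus X_{q-\theta_0},\quad |q|\le\pi . \tag{24}$$

We must show that every eigenvalue $\Omega$ is real. For real $\Omega$, let $\chi(\Omega)$ be the second lowest eigenvalue of $\mathcal H-\Omega\sigma_3$. In this section $\epsilon_1$ denotes the first band function of $H$, which is even and $2\pi$-periodic.

**Two frequencies with $\chi>0$:** For $\varphi=r$, the substitution $f_{1,2}=(u\pm v)/\sqrt2$ turns $\mathcal H-\Omega\sigma_3$ into $\mathcal M_\Omega$ on $X_{q+\pi}$. In this case $\chi$ is even in $\Omega$.

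If $q\ne0$, choose $\sigma$ with $P_\sigma>0$, and let $\Omega_+=\sqrt\sigma$. Equations (10) and (11) give $\Omega_+>|\epsilon_1(\pi+q)|$ and $\chi(\Omega_+)>0$.

If $q=0$, choose $0<\Omega_+<m(\pi)$. Let $u\perp r$, and let $v_1$ be the part of $v$ orthogonal to $r$. Then

$$\mathcal M_{\Omega_+}[(u,v)]\ge(m(\pi)-\Omega_+)(\|u\|^2+\|v_1\|^2),$$

so $\chi(\Omega_+)\ge0$. An element of the kernel has $\Omega_+u=L_-v\perp r$. The inequality forces $u=0$, and then $\Omega_+v=L_+u=0$. Hence $\chi(\Omega_+)>0$ in this case too.

These strict inequalities persist under small changes of $q$, $\varphi$ and $\omega$. The range of $q$ is compact. So for all solutions sufficiently close to $r$, and for every $q$, there is an $\Omega_+$ with

$$\chi(\pm\Omega_+)>0,\qquad \Omega_+>|\epsilon_1(\theta_0+q)| . \tag{25}$$

**An intermediate frequency with $\chi\le0$:** For $\varphi=r$, the first gap is open. The first band function then has a nondegenerate maximum, equal to zero, at $\pi$, and is negative elsewhere [10].

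For nearby $\varphi$, the band function is $C^2$-close to this one and the second band remains positive. Since $H\varphi=0$, it follows that $\epsilon_1(\theta_0)=0$. We conclude that

$$\epsilon_1(\theta_0+q)+\epsilon_1(\theta_0-q)\le0\qquad\text{for all }|q|\le\pi .$$

This holds for small $|q|$ by concavity, and for the remaining $q$ by continuity.

Let $\Omega_0=\epsilon_1(\theta_0+q)$, and take $f_1$ and $f_2$ to be arbitrary multiples of the first-band eigenfunctions in their respective spaces. By Eq. (24), $\mathcal H-\Omega_0\sigma_3$ is nonpositive on this two-dimensional space. Hence $\chi(\Omega_0)\le0$, and $|\Omega_0|<\Omega_+$ by Eq. (25).

**Reality of the spectrum:** Let $\Omega_1$ be the first zero of $\chi$ in $(-\Omega_+,\Omega_0]$. The kernel of $\mathcal H-\Omega_1\sigma_3$ contains a vector $f\neq0$ with $\sigma_3[f]\ge0$. Otherwise all the zero eigenvalues would be increasing in $\Omega$, and $\chi$ would be negative just to the left of $\Omega_1$. Thus

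$$(\mathcal H-\Omega_+\sigma_3)[f]=(\Omega_1-\Omega_+)\,\sigma_3[f]\le0 .$$

An eigenvector $\tilde f$ with a nonreal eigenvalue would satisfy $\mathcal H[\tilde f]=\sigma_3[\tilde f]=0$, and it would be orthogonal to $f$ in both forms. Then $\mathcal H-\Omega_+\sigma_3$ would be nonpositive on the span of $f$ and $\tilde f$. This contradicts $\chi(\Omega_+)>0$, so every eigenvalue is real.

**The exact solutions:** The hypothesis $m>0$ holds for the cn solution with $-k^2<V_0<V_*$, by Eq. (18) and the bound on $m(\pi)$. It holds for the Type B dn solution by Eq. (23).

As $B\downarrow g$ in Eq. (4), or $a_2\uparrow k'/4$ in Eq. (5), we have $c\to0$. The frequency and the initial data $\varphi(0)$, $\varphi'(0)$ then converge to those of the trivial-phase solution, and so does the profile on $[0,T]$. Consequently there are $\delta_A(k,V_0)>0$ and $\delta_B(k)>0$ such that the following nontrivial-phase solutions are stable:

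- Type A, for $-k^2<V_0<V_*(k)$ and $g<B<g+\delta_A$;
- Type B dn, for $k'/4-\delta_B<a_2<k'/4$.

For $V_0>V_*$, an unstable eigenvalue of the cn solution persists when $B$ is slightly larger than $g$. Thus $V_*$ is also the exact threshold in the limit of small current.

## V. Summary and Conclusions

The spectral stability of all six trivial-phase families has been classified:

| Solution | Stability |
|---|---|
| Type A, dn | unstable [1] |
| Type A, sn | unstable |
| Type A, cn | stable if and only if $V_0\le V_*(k)$ |
| Type B, sn without nodes | unstable [1] |
| Type B, sn with nodes | unstable |
| Type B, dn | stable |

Nodes and localization in the troughs are not sufficient for stability. For every $k$, the cn solution has both properties on the interval $V_*<V_0<0$, and it is unstable there. In a shallow lattice this interval covers two thirds of the range $-k^2<V_0<0$. It shrinks to zero as the wells separate, so the rule proposed in Ref. [1] becomes exact in that limit. The unstable Floquet exponents contain an open interval, so the instability occurs on every sufficiently long ring that carries the solution.

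Away from the threshold itself, the stable solutions tolerate a small phase ramp. The conclusion of Ref. [1] that all nontrivial-phase solutions are unstable therefore does not hold.

These results concern spectral stability; nonlinear stability is not addressed. The threshold is characterized variationally rather than in closed form, the rate in Eq. (22) is not claimed to be optimal, and solutions with large current remain unclassified. Criteria 1–3 and the result of Sec. IV require only the properties (6), so they apply equally to such states in a purely sinusoidal standing light wave.
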